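\documentclass[12pt]{article}
\usepackage[width=15cm,height=24cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\law}{\mathscr{L}}
\newcommand{\dk}{d_{\mathrm K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\step}[1]{\medskip\noindent\underline{Step #1:}}

\begin{document}

\title{\large\bf STEIN'S METHOD, LAMPERTI'S PROBLEM\\ AND THE CHI DISTRIBUTION}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lamperti (1962) proved that a nonnegative process with drift about $(\delta-1)/(2x)$ at position $x$ converges, after diffusive scaling, to the chi law with $\delta>0$ degrees of freedom. In this article we determine the rate of convergence in the Kolmogorov distance. For adapted processes with $2+\rho$ conditional moments, $0<\rho\le1$, the rate is $n^{-\min(\delta,\rho)/2}$, with an extra factor $\log n$ exactly when $\rho=\min(\delta,1)$. This is optimal for every $\delta$ and $\rho$. For Markov chains on a lattice, with $\rho=1$ and dominated jumps, we show that the distance has exact order $n^{-\min(\delta,1)/2}$ whenever $\delta\neq1$, with no mixing or aperiodicity assumption. As a consequence, Bolthausen's logarithm in the martingale central limit theorem does not occur for such chains. The proofs share features with the treatment of singular Stein equations by McKeague, Pek\"oz and Swan (2016).
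\end{abstract}

\section{Introduction}

Lamperti (1960, 1962) studied nonnegative processes $X_0,X_1,\ldots$ whose drift vanishes at infinity at the critical speed. Suppose that from a large position $x$ the next step has mean about $(\delta-1)/(2x)$ and variance about one, where $\delta>0$. Lamperti showed, under moment conditions, that $X_n/\sqrt n$ converges in distribution to a random variable $M$ with density
\begin{equation}\label{chi}
p(x)\propto b(x)\varphi(x),\qquad b(x)=x^{\delta-1},\quad x>0,
\end{equation}
where $\varphi$ is the standard normal density. The values $\delta=1,2,3$ give the half-normal, Rayleigh and Maxwell laws. Such processes arise as radial parts of non-homogeneous random walks, as square roots of near-critical branching processes, and as conditioned random walks. The limit theorem was extended by Klebaner (1989) and Kersting (1992), and the subject is developed in the books of Menshikov, Popov and Wade (2017) and Denisov, Korshunov and Wachtel (2025).

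To our knowledge, the rate of convergence in Lamperti's theorem has remained open outside families with special structure. Voit (1999) obtained Berry--Esseen bounds for chains associated with ultraspherical polynomials, and Pek\"oz and R\"ollin (2011) treated critical Galton--Watson processes. For nearest-neighbour chains there are the strong approximations of Cs\'aki, F\"oldes and R\'ev\'esz (2009) and the local limit theorems of Alexander (2011). For a random walk conditioned to stay positive forever, where $\delta=3$, Denisov, Tarasov and Wachtel (2024) give the bound $n^{-1/2}\log n$. These results rely on harmonic analysis, the branching property, nearest-neighbour steps or independent increments.

We use none of these structures. Assume that the steps have bounded conditional moments of order $2+\rho$, and that their first two conditional moments are accurate to the matching order. Put $\gamma=\min(\delta,1)$. We prove that the Kolmogorov distance is at most a constant times
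\begin{equation}\label{rate}
r_n=\begin{cases} n^{-\min(\gamma,\rho)/2},&\rho\ne\gamma,\\ n^{-\rho/2}\log(n+1),&\rho=\gamma,\end{cases}
\end{equation}
and that this cannot be improved for any $\delta$ and $\rho$.

When $\rho=1<\delta$, the logarithm is the one that Bolthausen (1982) found for martingales. It is produced by steps whose skewness is tuned to the time remaining. Our second result is that a time-homogeneous Markov chain on a discrete set cannot do this, because its position carries too little information about the time. If its jumps are dominated by a variable with a third moment, the rate is $n^{-1/2}$, however irregularly the skewness depends on the position.

Stein's method for densities of the form $b\varphi$, where the baseline $b$ has a zero, was developed by McKeague, Pek\"oz and Swan (2016) for a deterministic recursion from quantum mechanics. The Stein equation is singular at that zero. Their remedy, for the Maxwell law, is to bound the quotient $g'(x)/x$ of a suitable solution $g$, and to accept error terms containing negative moments of the variable being approximated. Both features also appear in our proofs. Here the negative moments are responsible for the transition at $\delta=\rho$. We combine the generator approach of Barbour (1990) and G\"otze (1991) with the induction of Bolthausen (1982), which El Machkouri and Ouchti (2007) and Fan (2019) extended to conditional moment assumptions. The main new ingredient is the time-shift estimate of Lemma \ref{shift}.

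Section \ref{model} gives the hypotheses and bounds the negative moments. Section \ref{results} states the results. Section \ref{stein} contains the estimates for the Stein equation, the proofs of the two theorems, and the lower bounds.

\section{Processes with asymptotically zero drift}\label{model}

Let $(X_k)$ be nonnegative and adapted to a filtration $(\mathcal F_k)$, with $X_0=x_0$ non-random. Write $\xi_k=X_{k+1}-X_k$ and $\E_k=\E[\,\cdot\mid\mathcal F_k]$. Fix $\delta>0$, $0<\rho\le1$ and $A<\infty$. We assume that, almost surely for every $k$:
\begin{itemize}
\item[(L1)] Drift: $|2X_k\E_k\xi_k-(\delta-1)|\le A(1+X_k)^{-\rho}$.
\item[(L2)] Variance: $|\E_k\xi_k^2-1|\le A(1+X_k)^{-\rho}$.
\item[(L3)] Moments: $\E_k|\xi_k|^{2+\rho}\le A$.
\item[(L4)] No trapping: $\E_k\min\{j\ge0\colon X_{k+j}>r\}\le m(r)$ for every $r>0$, where $m(r)$ is finite and non-random.
\end{itemize}
Conditions (L1) and (L2) are restrictions only at large positions, and (L4) holds for every irreducible Markov chain on $\mathbb Z_+$. All four conditions persist when the process is restarted at a stopping time. They imply
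\begin{equation}\label{basic}
\E_kX_{k+1}^2\le X_k^2+C,\qquad |\E_k\xi_k|\le C(1+X_k)^{-1}.
\end{equation}
Positive constants $c,C$ may change from line to line. They depend only on $\delta,\rho,A,m(\cdot)$ and, when it is present, the law of the variable $\zeta$ in \eqref{dom}. In particular they do not depend on $x_0$.

Let $(R_t)$ be the Bessel process of dimension $\delta$, reflected at zero if $\delta<2$. It starts from $x_0$ unless a subscript indicates otherwise. Its generator is
\[
\cA g=\frac{(bg')'}{2b}=\frac12g''+\frac{\delta-1}{2}\,\frac{g'(x)}{x}.
\]
We use the following standard facts; see Revuz and Yor (1999, Chapter XI). If $R_0=x$, then $R_t^2/(2t)$ has the gamma law with shape $\delta/2+N$, where $N$ is Poisson with mean $x^2/(2t)$. Consequently $R_1$ has density
\[
y^{\delta-1}(xy)^{1-\delta/2}I_{\delta/2-1}(xy)\,e^{-(x^2+y^2)/2}\le C(1+y^{\gamma-1})e^{-(x-y)^2/4}.
\]
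The inequality follows from $v^{1-\delta/2}I_{\delta/2-1}(v)\le C(1+v)^{(1-\delta)/2}e^v$. By scaling, for every $x$ and every interval $I$,
\begin{equation}\label{bessel}
\IP_x(R_t\in I)\le C\bigl(|I|/\sqrt t\bigr)^{\gamma},\qquad \IP_x\bigl(|R_t-x|\ge K\sqrt t\bigr)\le\tfrac18,
\end{equation}
where $K$ depends only on $\delta$.

Let $g$ be smooth with $g'(0)=0$, and write $x=X_k$. Then
\begin{equation}\label{split}
\E_kg(X_{k+1})-g(x)-\cA g(x)=\cB_kg+\cC_kg,
\end{equation}
where
\begin{align*}
\cB_kg&=\Bigl(x\E_k\xi_k-\frac{\delta-1}2\Bigr)\frac{g'(x)}x+\frac12\bigl(\E_k\xi_k^2-1\bigr)g''(x),\\
\cC_kg&=\E_k\bigl[g(x+\xi_k)-g(x)-\xi_kg'(x)-\tfrac12\xi_k^2g''(x)\bigr].
\end{align*}
By (L1) and (L2),
\begin{equation}\label{Bbound}
|\cB_kg|\le A(1+x)^{-\rho}\bigl(|g'(x)/x|+|g''(x)|\bigr).
\end{equation}
Also, integrating $(bg')'=2b\,\cA g$ from zero gives
\begin{equation}\label{solve}
\frac{g'(x)}{x}=2\int_0^1s^{\delta-1}(\cA g)(xs)\,ds .
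\end{equation}

For $\cA g=(1+x)^{-\rho}$, the right side of \eqref{solve} is
\[
\eta(x)=2\int_0^1s^{\delta-1}(1+xs)^{-\rho}\,ds .
\]
This function decreases to zero, while $x^\rho\eta(x)$ and $x^\delta\eta(x)$ increase. Hence $x^\gamma\eta(x)$ increases too. Moreover $\eta(x)\ge c(1+x)^{-\rho}$. As $x\to\infty$, $\eta(x)$ has order $x^{-\min(\delta,\rho)}$ if $\delta\ne\rho$, and $x^{-\rho}\log x$ if $\delta=\rho$. In particular $\eta(\sqrt n)\le Cr_n$.

The next lemma controls the negative moments. Its proof is a Lyapunov function argument of the kind introduced by Lamperti (1960).

\begin{lemma}\label{neg}
For all $k\ge0$ and $T\ge1$,
\[
\E_k\sum_{i=k}^{k+T-1}(1+X_i)^{-\rho}\le CT\eta(\sqrt T).
\]
\end{lemma}

\begin{proof}
Until the process enters $[0,\sqrt T]$, each term is at most $T^{-\rho/2}\le C\eta(\sqrt T)$. We may therefore restart at the entrance time and assume that $k=0$ and $x_0\le\sqrt T$.

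Put $h(x)=\int_0^xy\eta(y)\,dy$, so that $\cA h=(1+x)^{-\rho}$. The monotonicity properties of $\eta$ give $|\eta'(x)|\le\rho\eta(x)/x$ and $h(x)\le x^2\eta(x)$. Since $h''=2(1+x)^{-\rho}-(\delta-1)\eta$, we also have $|h''|\le C\eta$ and $|h'''(x)|\le C\eta(x)/x$.

Let $x=X_i\ge1$ and consider the expression inside $\cC_ih$. If $|\xi_i|\le x/2$, it is at most $C|\xi_i|^3\eta(x)/x$ in absolute value. If $|\xi_i|>x/2$, each of its four terms is at most $C\xi_i^2\eta(x)$. By (L3) and \eqref{Bbound}, $|\cB_ih|+|\cC_ih|\le Cx^{-\rho}\eta(x)$. So there is a constant $u_0$ such that
\[
\E_ih(X_{i+1})-h(X_i)\ge\tfrac12(1+X_i)^{-\rho}\qquad\text{when }X_i>u_0 .
\]

Choose $u_1$ with $h(u_1)\ge h(u_0)+1$. A \emph{climb} begins whenever $X_i\le u_0$ and no climb is in progress, and it ends when the process next exceeds $u_1$. Let $Q$ be the number of climbs begun before time $T$. A completed climb raises $h$ by at least one, and an unfinished climb lowers it by at most $h(u_0)$. Hence
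\[
\E Q+\tfrac12\,\E\sum_{i<T\text{ outside climbs}}(1+X_i)^{-\rho}\le\E h(X_T)+C .
\]
By (L4), the expected time spent in climbs is at most $m(u_1)\E Q$. Finally, \eqref{basic} gives $\E h(X_T)\le h(\sqrt T)+\eta(\sqrt T)\E X_T^2\le CT\eta(\sqrt T)$.
\end{proof}

\section{Rates of convergence to the chi law}\label{results}

Write $\dk(Y,Y')=\sup_z|\IP(Y\le z)-\IP(Y'\le z)|$. Our bounds compare $X_n$ with $R_n$, and they are uniform in the common starting point.

\begin{theorem}\label{thm1}
Under {\rm(L1)--(L4)}, $\dk(X_n,R_n)\le Cr_n$ for all $x_0\ge0$ and $n\ge1$, where $r_n$ is given by \eqref{rate}.
\end{theorem}

\begin{definition}
A \emph{discrete Lamperti chain} is a time-homogeneous Markov chain on a set $S\subset[0,\infty)$ with the following properties. The set $S$ has at most $A$ points in any interval of length one. Conditions (L1)--(L4) hold with $\rho=1$ from every starting point. There is a nonnegative random variable $\zeta$ with
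\begin{equation}\label{dom}
\sup_{x\in S}\IP_x(|\xi_0|>y)\le\IP(\zeta>y)\quad(y\ge0),\qquad \E\zeta^3<\infty .
\end{equation}
\end{definition}

\begin{theorem}\label{thm2}
For a discrete Lamperti chain with $\delta>1$, $\dk(X_n,R_n)\le Cn^{-1/2}$ for all $x_0\in S$ and $n\ge1$.
\end{theorem}

The two theorems are proved in Sections \ref{secapprox} and \ref{seclog}. They give the following rates in Lamperti's theorem.

\begin{corollary}\label{cor1}
Let $M$ have density \eqref{chi}. Under {\rm(L1)--(L4)},
\[
\dk(X_n/\sqrt n,M)\le Cr_n+\frac{x_0^2}{2n}.
\]
For every discrete Lamperti chain with $\delta\ne1$,
\[
c\,n^{-\min(\delta,1)/2}\le\dk(X_n/\sqrt n,M)\le C(1+x_0^2)\,n^{-\min(\delta,1)/2}.
\]
\end{corollary}

\begin{proof}
The Poisson mixture representation gives $\dk(R_n/\sqrt n,M)\le x_0^2/(2n)$, so the upper bounds follow from the theorems. Each of $[0,1]$ and $[\sqrt n,\sqrt n+1]$ contains an open interval of length $1/(A+1)$ that misses $S$. The variable $\sqrt nM$ falls in these two intervals with probabilities at least $cn^{-\delta/2}$ and $cn^{-1/2}$ respectively.
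\end{proof}

Letting the starting point tend to infinity gives a result on normal approximation.

\begin{corollary}\label{cor2}
Let $(Y_k)$ be a time-homogeneous Markov chain on $w\mathbb Z$, $w>0$, with $Y_0=0$. Suppose that from every state the step has mean zero and variance one, and that the steps are dominated as in \eqref{dom}. If $Z$ is standard normal, then $\dk(Y_n/\sqrt n,Z)\le Cn^{-1/2}$, where $C$ depends only on $w$ and the law of $\zeta$.
\end{corollary}

\begin{proof}
Fix $\delta>1$ and $x_0\in w\mathbb Z_+$, and define a chain on $w\mathbb Z_+$ as follows. From $x$, move up by $w$ with probability $\min\{1,(\delta-1)/(2wx)\}$. Otherwise take a step distributed as that of $Y$ from $x-x_0$, and replace a negative outcome by zero. The replacement changes the first two moments of the step by $O(x^{-2})$ and $O(x^{-1})$. So this is a discrete Lamperti chain, with constants independent of $x_0$.

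Keep $n$ fixed and let $x_0\to\infty$. Then $X_n-x_0$ converges to $Y_n$ in total variation, and $R_n-x_0$ converges in law to $\sqrt nZ$. Now apply Theorem \ref{thm2}.
\end{proof}

The last result, proved in Section \ref{seclower}, shows that Theorem \ref{thm1} is sharp.

\begin{proposition}\label{sharp}
For no $\delta>0$ and $\rho\in(0,1]$ can $r_n$ be replaced in Theorem \ref{thm1} by a sequence that is $o(r_n)$. Unless $\rho=1<\delta$, there is a Markov chain on $\mathbb Z_+$ with bounded jumps that satisfies {\rm(L1)--(L4)} and has $\dk(X_n/\sqrt n,M)\ge cr_n$ for all large $n$.
\end{proposition}

\section{The Stein equation for a power baseline}\label{stein}

\subsection{Bounds on the solution}

For a density proportional to $b\varphi$, McKeague, Pek\"oz and Swan (2016) start from the Stein operator $(f'-xf)/b$. With $f=bg'$ this becomes $2\cA g-xg'$. Fix $z>0$. For the test function $1_{[0,z]}$, the generator approach solves the Stein equation by integrating centred and rescaled copies of
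\[
F_t(x)=\IP_x(R_t\le z),\qquad \partial_tF_t=\cA F_t .
\]
Because the law of $X_k$ changes with $k$, we first use the functions $F_t$ one at a time. We integrate them in Section \ref{seclog}. As \eqref{Bbound} indicates, the quantity to control is $\chi_t(x)=F_t'(x)/x$. Put
\[
\Theta_t(x)=\min(1,z/\sqrt t)^{\delta}\,e^{-(x-z)^2/(8t)} .
\]

\begin{proposition}\label{factors}
The function $F_t$ is decreasing on $[0,\infty)$ and extends to a smooth even function on $\mathbb R$. For $x\ge0$ and integers $i,j\ge0$ with $i+j\ge1$,
\[
|\chi_t(x)|\le Ct^{-1}\Theta_t(x),\qquad |\partial_t^i\partial_x^jF_t(x)|\le C_{ij}\,t^{-i-j/2}\,\Theta_t(x).
\]
\end{proposition}

\begin{proof}
\step1 a formula for $\chi_t$. Put $u=x^2/(2t)$, $v=z^2/(2t)$ and $\nu=\delta/2$. Differentiating the Poisson mixture gives
\[
\frac{\partial F_t}{\partial u}=-e^{-u-v}v^\nu\sum_{l\ge0}\frac{(uv)^l}{l!\,\Gamma(\nu+l+1)} .
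\]
Poisson's integral for $I_\nu$ turns this into
\begin{equation}\label{chiformula}
\chi_t(x)=-c_\delta\,z^\delta t^{-1-\delta/2}\int_{-1}^1e^{-H/(2t)}(1-s^2)^{(\delta-1)/2}\,ds,
\end{equation}
where $c_\delta>0$ and
\[
H=(x-zs)^2+z^2(1-s^2)=(x-z)^2+2xz(1-s).
\]
This proves the first sentence of the proposition.

\step2 the bounds. By scaling it suffices to take $t=1$. Differentiating \eqref{chiformula} in $t$ and $x$ produces polynomials in $H$ and $x-zs$. These are absorbed on replacing $e^{-H/2}$ by $e^{-H/4}$. Integrating in $s$, we get for all $i,j\ge0$
\[
|\partial_t^i\partial_x^j\chi_t(x)|\le C_{ij}\,z^\delta(1+xz)^{-(\delta+1)/2}e^{-(x-z)^2/4}.
\]
The factor $(1+x)z^\delta(1+xz)^{-(\delta+1)/2}$ is at most $\min(1,z)^\delta$ times a polynomial in $|x-z|$. This is checked separately for $z\le1$, for $z>1$ with $x\ge z/2$, and for $z>1$ with $x<z/2$. Therefore
\[
(1+x)|\partial_t^i\partial_x^j\chi_t(x)|\le C_{ij}\Theta_1(x).
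\]
The claims now follow from $F_t'=x\chi_t$ and $2\partial_tF_t=F_t''+(\delta-1)\chi_t$.
\end{proof}

\begin{lemma}\label{rem}
For all $k\ge0$ and $t\ge1$,
\[
|\cC_kF_t|+t\,|\cC_k\partial_tF_t|\le Ct^{-1-\rho/2}\bigl(1+|X_k-z|/\sqrt t\bigr)^{-2}.
\]
\end{lemma}

\begin{proof}
Let $g$ be $F_t$ or $t\partial_tF_t$, and put $d=|X_k-z|$. By Proposition \ref{factors}, $|g|\le C$ and $|g^{(j)}(y)|\le Ct^{-j/2}e^{-(y-z)^2/(8t)}$ for $j=1,2,3$.

Suppose that $d\le\sqrt t$ or $|\xi_k|\le d/2$. Interpolating between the bounds on $g''$ and $g'''$ shows that the Taylor remainder is at most $C|\xi_k|^{2+\rho}t^{-1-\rho/2}e^{-d^2/(32t)}$. In the remaining case, each of the four terms in the remainder is at most $C(|\xi_k|/d)^{2+\rho}$. Now use (L3).
\end{proof}

\subsection{Approximating the chi distribution}\label{secapprox}

Put $D_n=\dk(X_n,R_n)$. For a discrete Lamperti chain, let $D_n$ denote instead the supremum of this distance over $x_0\in S$. Write
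\[
\bar D=\max_{n/2\le k<n}D_k .
\]
By \eqref{bessel}, $\IP(X_k\in I)\le C(|I|/\sqrt n)^\gamma+2\bar D$ for every interval $I$ and $n/2\le k<n$. Summing over dyadic intervals around $z$ gives, for the same $k$,
\begin{equation}\label{conc}
\E\bigl(1+|X_k-z|/\sqrt t\bigr)^{-2}\le C\bigl((t/n)^{\gamma/2}+\bar D\bigr).
\end{equation}

Let $a$ be a power of two, to be chosen later. Constants $C$ will not depend on $a$. Suppose that $n\ge16a$, and let $a'$ be the power of two in $(n/8,n/4]$. Set $k(t)=n+a-1-t$ and
\[
\Sigma=\sup_{z>0}\Bigl|\sum_{t=a}^{a'-1}\E\,\cC_{k(t)}F_t\Bigr| .
\]
For a discrete Lamperti chain the supremum is also taken over $x_0$. Note that $n/2\le k(t)<n$ in this sum.

\begin{proposition}\label{main}
Under {\rm(L1)--(L4)},
\[
D_n\le2\Sigma+C\sqrt a\,\eta(\sqrt n)+C\eta(\sqrt a)\bar D .
\]
\end{proposition}

\begin{proof}
\step1 smoothing. Put $G(y)=\IP(X_n\le y)-\IP(R_n\le y)$. The measure $\pi(dy)=-F_a'(y)\,dy$ on $[0,\infty)$ has mass at most one, and
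\[
\Delta(z):=\E F_a(X_n)-F_{n+a}(x_0)=\int G\,d\pi .
\]
If $z\ge K\sqrt a$, then by \eqref{bessel} the measure $\pi$ gives mass at least $3/4$ to $[z-K\sqrt a,z+K\sqrt a]$. Also by \eqref{bessel}, $G$ can decrease by at most $\omega=C(a/n)^{\gamma/2}$ across an interval of length $2K\sqrt a$.

If $G(y)>\omega$, take $z=y+K\sqrt a$. If $G(y)<-\omega$, then $y\ge2K\sqrt a$, and we take $z=y-K\sqrt a$. In both cases
\[
|\Delta(z)|\ge\tfrac34\bigl(|G(y)|-\omega\bigr)-\tfrac14\sup|G| .
\]
Hence $\sup|G|\le2\sup_z|\Delta(z)|+2\omega$. Moreover $\omega\le C\sqrt a\,\eta(\sqrt n)$.

\step2 telescoping. By \eqref{split},
\[
\Delta(z)=\sum_{t=a}^{n+a-1}\E\Bigl[\cB_{k(t)}F_t+\cC_{k(t)}F_t-(F_{t+1}-F_t-\partial_tF_t)(X_{k(t)})\Bigr].
\]
For $t\ge a'$ we have $t\ge n/8$. By \eqref{Bbound}, Proposition \ref{factors} and Lemmas \ref{neg} and \ref{rem}, these terms total at most
\[
\frac Cn\sum_{k<n}\E(1+X_k)^{-\rho}+Cn^{-\rho/2}\le C\eta(\sqrt n).
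\]
For $t<a'$, Proposition \ref{factors} and \eqref{conc} bound the expectation of the third term by $Ct^{-2}((t/n)^{\gamma/2}+\bar D)$. The sum of these bounds is at most $C\eta(\sqrt n)+C\bar D/a$. The second terms are accounted for by $\Sigma$. It remains to treat $\cB_{k(t)}F_t$ for $a\le t<a'$.

\step3 the singular terms. Let $T\in[a,a')$ be a power of two, and put
\[
\vartheta_T=\min\bigl(z/\sqrt T,\sqrt T/z\bigr)^{\min(\delta,\rho)} .
\]
The sum of $\vartheta_T$ over all powers of two is at most $C$. For $T\le t<2T$,
\[
(1+x)^{-\rho}\Theta_t(x)\le C\vartheta_T\Bigl[(1+x)^{-\rho}1_{\{x<\sqrt T\}}+T^{-\rho/2}\bigl(1+|x-z|/\sqrt T\bigr)^{-2}\Bigr].
\]
When $z\le\sqrt T$, the factor $\vartheta_T$ comes from the first factor of $\Theta_t$. When $z>\sqrt T$, it comes from $(1+x)^{-\rho}$ if $x\ge z/2$, and from the Gaussian factor if $x<z/2$.

Let $E_T$ be the event that $X_{k(t)}<\sqrt T$ for some $t\in[T,2T)$. Restart the process at the first such visit. By \eqref{basic} and Markov's inequality,
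\[
\IP(E_T)\le2\IP\bigl(X_{k(T)}\le C\sqrt T\bigr)\le C\bigl((T/n)^{\gamma/2}+\bar D\bigr).
\]
By Lemma \ref{neg},
\[
\sum_{t=T}^{2T-1}\E\bigl[(1+X_{k(t)})^{-\rho};X_{k(t)}<\sqrt T\bigr]\le CT\eta(\sqrt T)\,\IP(E_T).
\]
Together with \eqref{Bbound}, Proposition \ref{factors} and \eqref{conc}, this yields
\[
\sum_{t=T}^{2T-1}\E|\cB_{k(t)}F_t|\le C\vartheta_T\,\eta(\sqrt T)\bigl((T/n)^{\gamma/2}+\bar D\bigr)\le C\vartheta_T\bigl(\eta(\sqrt n)+\eta(\sqrt a)\bar D\bigr).
\]
The last inequality holds because $x^\gamma\eta(x)$ increases and $\eta$ decreases. Summing over $T$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By Lemma \ref{rem} and \eqref{conc},
\[
\Sigma\le C\sum_{t=a}^{a'-1}t^{-1-\rho/2}\bigl((t/n)^{\gamma/2}+\bar D\bigr)\le Cr_n+Ca^{-\rho/2}\bar D .
\]
Proposition \ref{main} then gives $D_n\le C\sqrt a\,r_n+C\eta(\sqrt a)\bar D$. Since $r_k\le Cr_n$ for $n/2\le k<n$, we can fix $a$ so large that
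\[
\frac{D_n}{r_n}\le C\sqrt a+\frac12\max_{k<n}\frac{D_k}{r_k}\qquad(n\ge16a).
\]
For smaller $n$ we use $D_n\le1$. Induction shows that $D_n/r_n$ is bounded.
\end{proof}

\subsection{Shifting a discrete chain in time}

In this subsection and the next, $X$ is a discrete Lamperti chain with $\delta>1$. Thus $\rho=\gamma=1$ and $\eta(x)\le C/x$. Let $q_{k,T}$ be the law of $X_{k+J}$, where $J$ is uniform on $\{0,\ldots,T-1\}$ and independent of the chain. We write $\|\cdot\|$ for the $\ell^1(S)$ norm.

The next lemma says that $q_{k,T}$ hardly changes when $k$ is shifted by $T$. The reason is that the chain returns many times to most of the states it visits, and the durations of these excursions blur the time.

\begin{lemma}\label{shift}
Let $\alpha=1/42$. For all $x_0\in S$ and all integers $k,T\ge1$ and $0\le s\le T$,
\[
\|q_{k+s,T}-q_{k,T}\|\le C\bigl(T^{-\alpha}+(T/k)^\alpha\bigr).
\]
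\end{lemma}

\begin{proof}
Put $\varepsilon=\max(1/T,T/k)^{1/21}$. We must prove the bound $C\sqrt\varepsilon$, so we may assume that $\varepsilon$ is smaller than any given constant.

\step1 return times. Split $X$ into its martingale part and its accumulated drift. Doob's inequality, \eqref{basic} and Lemma \ref{neg} give
\begin{equation}\label{disp}
\E_y\max_{i\le t}|X_i-y|\le C\sqrt t\qquad(y\in S).
\end{equation}

Let $V_t(y)=\sum_{i<t}\IP_y(X_i=y)$. We claim that $V_t(y)\le C\sqrt t$. For $y$ below a fixed constant this follows from Lemma \ref{neg}. For larger $y$, (L2), (L3) and H\"older's inequality give $\E_y|\xi_0|\ge c$. By Jensen's inequality and \eqref{basic},
\[
\E_x|X_1-y|-|x-y|\ge c1_{\{x=y\}}-C(1+x)^{-1}\qquad(x\in S).
\]
Summing along the path and using \eqref{disp} and Lemma \ref{neg} proves the claim.

Let $\ell\le\infty$ be the return time to $y$, let $\ell_1,\ell_2,\ldots$ be independent copies of it, and put $\mu(t)=\E\min(\ell,t)$. Add the terms $\min(\ell_j,t)$ up to the first index at which $\ell_1+\cdots+\ell_j\ge t$. The total lies in $[t,2t]$, and the mean number of terms is $V_t(y)$. Wald's identity therefore gives $t\le V_t(y)\mu(t)\le2t$ for integers $t\ge1$, an inequality of Erickson (1973). In particular,
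\begin{equation}\label{mulower}
\mu(t)\ge c\sqrt t\qquad\text{for all real }t\ge1 .
\end{equation}

\step2 most visited states are good. Call $y$ \emph{good at scale $t$} if $V_t(y)\ge\varepsilon\sqrt t$. For such $y$ we have $\mu(t)\le2\sqrt t/\varepsilon$.

By \eqref{disp}, during $t$ steps the chain stays within distance $\sqrt{t/\varepsilon}$ of its starting point, except with probability $C\sqrt\varepsilon$. That range contains at most $C\sqrt{t/\varepsilon}$ states. Each of them that is not good is visited at most $\varepsilon\sqrt t$ times on average. So, from any starting point, the expected fraction of the first $t$ steps spent at states that are not good at scale $t$ is at most $C\sqrt\varepsilon$. By the Markov property the same holds over any longer period.

We use the three scales
\[
k'=\lceil k/2\rceil,\qquad L=\lceil\varepsilon T\rceil,\qquad L_1=\lceil c_1\varepsilon^4L\rceil,
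\]
where the small constant $c_1$ is chosen in Step 3. Note that $L_1\le L\le k'$ and $L\ge\varepsilon^{-20}$. By averaging, there is a time $i<k'$ at which $X_i$ is good at all three scales, except with probability $C\sqrt\varepsilon$. We have $k-i\ge k'$, and the transition operator is a contraction of $\ell^1(S)$. It therefore suffices to show that
\begin{equation}\label{goal}
\|q_{k'+s,T}-q_{k',T}\|\le C\varepsilon
\end{equation}
when the chain starts from a state $y$ that is good at all three scales.

\step3 short excursions have large variance. For such a $y$,
\[
\IP(\ell>L)\le\mu(L)/L\le2/(\varepsilon\sqrt L)\le\varepsilon .
\]
Take $t=c_2\varepsilon^2L$ with $c_2$ small. By \eqref{mulower},
\[
\E[\ell;\ell\le L]\ge\mu(t)-t\,\IP(\ell>L)\ge c_3\varepsilon\sqrt L
\]
for a constant $c_3>0$. If $c_1$ is small enough, then $\E[\ell;\ell\le L_1]\le2\sqrt{L_1}/\varepsilon\le\frac12c_3\varepsilon\sqrt L$. Hence
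\[
\E[\ell^2;\ell\le L]\ge L_1\E[\ell;L_1<\ell\le L]\ge c\varepsilon^5L^{3/2}.
\]
On the other hand, $\E[\ell\mid\ell\le L]^2\le4\mu(L)^2\le16L/\varepsilon^2$. This is of smaller order because $L\ge\varepsilon^{-20}$. Thus
\begin{equation}\label{var}
\operatorname{Var}(\ell\mid\ell\le L)\ge c\varepsilon^5L^{3/2}.
\end{equation}

\step4 blurring the time. Let $N=\lceil\varepsilon^2\sqrt{k'}\rceil$, and let $\sigma=\ell_1+\cdots+\ell_N$ be the time of the $N$th return to $y$. Since $k\ge\varepsilon^{-42}$,
\[
\IP(\sigma>k')\le N\mu(k')/k'\le4\varepsilon .
\]
Fix $f$ with $|f|\le1$. Put $g(j)=\E_yf(X_j)$ for integers $j\ge0$, and $g(j)=0$ for $j<0$. Let $\bar g(j)=\E g(j+J)$, interpolated linearly to $\mathbb R$, with $\bar g(-\infty)=0$. Then $|\bar g|\le1$, and $\bar g$ has Lipschitz constant at most $2/T$. The strong Markov property at $\sigma$ gives
\[
\bigl|\E_yf(X_{k'+s+J})-\E\bar g(k'+s-\sigma)\bigr|\le8\varepsilon\qquad(0\le s\le T).
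\]

It remains to compare $\E\bar g(k'+s-\sigma)$ with $\E\bar g(k'-\sigma)$. Condition on the set of indices $j\le N$ with $\ell_j>L$, and on those values of $\ell_j$. If one of them is infinite, both expectations vanish. Except with probability $2\varepsilon$, there are at least $N/2$ other indices. In that case $\sigma$ is a constant plus a sum of independent centred variables bounded by $L$. By \eqref{var}, this sum has variance
\[
v^2\ge cN\varepsilon^5L^{3/2}\ge c\,\varepsilon^{17/2}k^{1/2}T^{3/2}.
\]

We now use the zero-bias bound of Goldstein (2010). It states that a sum of independent centred variables $W_j$ with total variance $v^2$ is within Wasserstein distance $v^{-2}\sum_j\E|W_j|^3$ of the centred normal law with variance $v^2$. Here that distance is at most $L$. So replacing the sum by a normal variable changes each expectation by at most $2L/T\le4\varepsilon$. Shifting the normal variable by $s$ changes the expectation by at most
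\[
s/v\le C\varepsilon^{-17/4}(T/k)^{1/4}\le C\varepsilon .
\]
This proves \eqref{goal}.
\end{proof}

Since $q_{k,2T}=\frac12(q_{k,T}+q_{k+T,T})$, the lemma also bounds $\|q_{k,2T}-q_{k,T}\|$. We can therefore double the window repeatedly until it has length $T$, and then shift it. This gives
\begin{equation}\label{shift2}
\|q_{k_1,L}-q_{k_2,L'}\|\le C\bigl(L^{-\alpha}+(T/\min(k_1,k_2))^\alpha\bigr)
\end{equation}
whenever $L\le L'\le T$ are powers of two and $|k_1-k_2|\le T$.

\subsection{Removing the logarithm}\label{seclog}

For a Markov chain, $\cC_kg=(\cC g)(X_k)$ for a fixed linear operator $\cC$. We show that all the terms of $\Sigma$ can be evaluated under one law. They can then be added before taking absolute values.

\begin{proof}[Proof of Theorem \ref{thm2}]
\step1 passing to a single law. Let $n_1=\lceil n/2\rceil$ and $\psi_t(x)=\E_x(\cC F_t)(X_{n_1})$. By Lemma \ref{rem} and \eqref{conc}, which here holds from every starting point,
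\[
\sup_x\bigl(|\psi_t(x)|+t|\partial_t\psi_t(x)|\bigr)\le Ct^{-1}\beta_t,\qquad \beta_t=n^{-1/2}+t^{-1/2}\bar D .
\]
Let $p_t$ be the law of $X_{k(t)-n_1}$. Then the sum defining $\Sigma$ equals $\sum_tp_t(\psi_t)$, and all the times $k(t)-n_1$ in it are at least $n/8$. Let $L_*$ be the largest power of two not exceeding $\sqrt n$, and let $p_*$ be the average of $p_t$ over $a\le t<a+L_*$.

For each power of two $T\in[a,a')$, let $L$ be the largest power of two not exceeding $\sqrt T$. Divide $[T,2T)$ into half-open blocks of length $L$. For such a block $B$, let $p_B$ be the average of $p_t$ over the integers in $B$. Then
\[
\Bigl|\sum_{t\in B}p_t(\psi_t)-p_B\Bigl(\int_B\psi_t\,dt\Bigr)\Bigr|\le CL^2T^{-2}\beta_T .
\]
Apply \eqref{shift2} with its largest window of order $\max(T,\sqrt n)$. It gives
\[
\|p_B-p_*\|\le C\bigl(T^{-\alpha/2}+(T/n)^\alpha\bigr).
\]
Summing over the blocks and then over $T$,
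\begin{align}
\Bigl|\sum_{t=a}^{a'-1}p_t(\psi_t)-p_*\Bigl(\int_a^{a'}\psi_t\,dt\Bigr)\Bigr|
&\le C\sum_T\beta_T\bigl(T^{-\alpha/2}+(T/n)^\alpha\bigr)\nonumber\\
&\le Cn^{-1/2}+Ca^{-1/2}\bar D .\label{single}
\end{align}
Put $U=\int_a^{a'}F_t\,dt$. Then $p_*(\int_a^{a'}\psi_t\,dt)$ is an average of the quantities $\E(\cC U)(X_k)$ over certain $k\in[n/2,n)$.

\step2 bounds on $U$. The function $U$ is smooth and even, and it solves $\cA U=\tilde h$ with $\tilde h=F_{a'}-F_a$. By \eqref{solve},
\[
U'''(x)=2\tilde h'(x)-2(\delta-1)\int_0^1s^{\delta}\,\tilde h'(xs)\,ds .
\]
Each $F_t$ is monotone on $[0,\infty)$, so $\int_0^\infty|\tilde h'|\le2$. Together with Proposition \ref{factors}, this gives
\begin{equation}\label{U}
\int_{\mathbb R}|U'''|\le C,\qquad \int_{\mathbb R}|U''''|\le C\int_a^{a'}t^{-3/2}\,dt\le Ca^{-1/2}.
\end{equation}
The first bound is where the logarithm disappears. Estimating each $F_t$ separately would give only $C\int_a^{a'}t^{-1}\,dt$.

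\step3 conclusion. For a step $\xi$ from $x$, the Taylor remainder of $U$ is at most $\xi^2\int_{-|\xi|}^{|\xi|}|U'''(x+s)|\,ds$. This is increasing in $|\xi|$, so \eqref{dom} gives
\[
|\cC U|\le W:=|U'''|*\kappa,\qquad \kappa(s)=\E\bigl[\zeta^2;\zeta\ge|s|\bigr],\qquad \int\kappa=2\E\zeta^3 .
\]
By \eqref{U}, $W$ has integral at most $C$ and total variation at most $Ca^{-1/2}$. Since $\delta>1$, the density of $R_k$ is at most $Ck^{-1/2}$. Integration by parts now shows that, for $n/2\le k<n$,
\[
\E W(X_k)\le\E W(R_k)+Ca^{-1/2}D_k\le Cn^{-1/2}+Ca^{-1/2}\bar D .
\]
With \eqref{single}, this proves $\Sigma\le Cn^{-1/2}+Ca^{-1/2}\bar D$. Proposition \ref{main} then gives
\[
D_n\le C\sqrt{a/n}+Ca^{-1/2}\bar D .
\]
Fix $a$ large and argue by induction as in the proof of Theorem \ref{thm1}.
\end{proof}

\subsection{Verifying that the rates are attained}\label{seclower}

\begin{proof}[Proof of Proposition \ref{sharp}]
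Define a chain on $\mathbb Z_+$, started at zero, as follows. From all sufficiently large $x$ it takes steps $\pm1$ with probabilities
\[
\frac12\pm\frac{\delta-1+(1+x)^{-\rho}}{4x}.
\]
From each of the finitely many other states it either stays put or jumps to a fixed large state. The probabilities are chosen so that $\Lambda=X_1^2-x^2$ satisfies
\[
\E_x\Lambda=\delta+(1+x)^{-\rho}.
\]
This identity then holds for every $x$, and so do (L1)--(L4). If $\delta<\rho$, the argument for the lower bound in Corollary \ref{cor1} gives $\dk(X_n/\sqrt n,M)\ge cn^{-\delta/2}=cr_n$.

Suppose next that $\rho\le\delta$, excluding the case $\rho=1<\delta$. For $0\le t\le n$ put
\[
g_t(y)=(1+t/n)^{-\delta/2}e^{-y/(2(n+t))}.
\]
Then $\partial_tg_t=\delta g_t'+2yg_t''$, $g_0(X_n^2)=e^{-X_n^2/(2n)}$ and $g_n(0)=\E e^{-M^2/2}$. We also have
\[
\E_x\Lambda^2=4x^2+O(1),\qquad \E_x\Lambda^3=O(1+x^2),\qquad \E_x\Lambda^4=O(1+x^4).
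\]
Since $|g_t^{(j)}(y)|\le Cn^{-j}e^{-y/(4n)}$ for $j\le4$, Taylor's formula gives, uniformly in $x$ and $0\le t<n$,
\[
\E_xg_t(X_1^2)-g_{t+1}(x^2)=(1+x)^{-\rho}g_t'(x^2)+O(n^{-2}).
\]
The main term is negative. Telescoping, and noting that $e^{-x^2/2}$ has total variation one on $[0,\infty)$, we obtain
\[
\dk(X_n/\sqrt n,M)\ge\frac cn\sum_{n/2\le k<n}\E\bigl[(1+X_k)^{-\rho};X_k\le\sqrt n\bigr]-\frac Cn .
\]
If $\rho<\delta$, each expectation is at least $cn^{-\rho/2}$ for large $n$, by Theorem \ref{thm1}. If $\rho=\delta$, that theorem gives $\IP(X_k\le u)\ge c(u/\sqrt n)^\delta$ for $n^{1/4}\le u\le\sqrt n$ and large $n$. Each expectation is then at least
\[
\rho\int_{n^{1/4}}^{\sqrt n}(1+u)^{-1-\rho}\,\IP(X_k\le u)\,du\ge cn^{-\rho/2}\log n .
\]
In both cases $\dk(X_n/\sqrt n,M)\ge cr_n$ for large $n$.

Finally let $\rho=1<\delta$. Bolthausen (1982) constructed martingales of length $n$, with uniformly bounded increments of conditional variance one, whose terminal values $Y^{(n)}$ satisfy
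\[
\limsup_{n\to\infty}\frac{\sqrt n}{\log n}\,\dk\bigl(Y^{(n)}/\sqrt n,Z\bigr)>0 .
\]
Extend each martingale by independent signs. Apply the construction in the proof of Corollary \ref{cor2} with $w=1$, using the next unused martingale increment in place of a step of $Y$. The resulting adapted processes satisfy (L1)--(L4) with constants independent of $n$ and $x_0$. Letting $x_0\to\infty$, a bound $o(r_n)$ in Theorem \ref{thm1} would contradict the last display.
\end{proof}

\section*{References}
\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Alexander, K. S. (2011). Excursions and local limit theorems for Bessel-like random walks. \emph{Electron. J. Probab.} 16, 1--44.
\item Barbour, A. D. (1990). Stein's method for diffusion approximations. \emph{Probab. Theory Related Fields} 84, 297--322.
\item Bolthausen, E. (1982). Exact convergence rates in some martingale central limit theorems. \emph{Ann. Probab.} 10, 672--688.
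\item Cs\'aki, E., F\"oldes, A. and R\'ev\'esz, P. (2009). Transient nearest neighbor random walk and Bessel process. \emph{J. Theoret. Probab.} 22, 992--1009.
\item Denisov, D., Korshunov, D. and Wachtel, V. (2025). \emph{Markov Chains with Asymptotically Zero Drift: Lamperti's Problem}. Cambridge University Press.
\item Denisov, D., Tarasov, A. and Wachtel, V. (2024). Berry--Esseen inequality for random walks conditioned to stay positive. arXiv:2412.08502.
\item El Machkouri, M. and Ouchti, L. (2007). Exact convergence rates in the central limit theorem for a class of martingales. \emph{Bernoulli} 13, 981--999.
\item Erickson, K. B. (1973). The strong law of large numbers when the mean is undefined. \emph{Trans. Amer. Math. Soc.} 185, 371--381.
\item Fan, X. (2019). Exact rates of convergence in some martingale central limit theorems. \emph{J. Math. Anal. Appl.} 469, 1028--1044.
\item Goldstein, L. (2010). Bounds on the constant in the mean central limit theorem. \emph{Ann. Probab.} 38, 1672--1689.
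\item G\"otze, F. (1991). On the rate of convergence in the multivariate CLT. \emph{Ann. Probab.} 19, 724--739.
\item Kersting, G. (1992). Asymptotic $\Gamma$-distribution for stochastic difference equations. \emph{Stochastic Process. Appl.} 40, 15--28.
\item Klebaner, F. C. (1989). Stochastic difference equations and generalized gamma distributions. \emph{Ann. Probab.} 17, 178--188.
\item Lamperti, J. (1960). Criteria for the recurrence or transience of stochastic process. I. \emph{J. Math. Anal. Appl.} 1, 314--330.
\item Lamperti, J. (1962). A new class of probability limit theorems. \emph{J. Math. Mech.} 11, 749--772.
\item McKeague, I. W., Pek\"oz, E. and Swan, Y. (2016). Stein's method, many interacting worlds and quantum mechanics. arXiv:1606.06618.
\item Menshikov, M., Popov, S. and Wade, A. (2017). \emph{Non-homogeneous Random Walks}. Cambridge University Press.
\item Pek\"oz, E. and R\"ollin, A. (2011). New rates for exponential approximation and the theorems of R\'enyi and Yaglom. \emph{Ann. Probab.} 39, 587--608.
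\item Revuz, D. and Yor, M. (1999). \emph{Continuous Martingales and Brownian Motion}, 3rd ed. Springer.
\item Voit, M. (1999). Berry--Esseen-type inequalities for ultraspherical expansions. \emph{Publ. Math. Debrecen} 54, 103--129.
\end{list}

\end{document}
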